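\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\ML}{\mathcal{ML}}
\newcommand{\mthu}{\mathfrak{m}_{\textup{Thu}}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}

\title{\textbf{Counting geodesic arcs between points\\ of hyperbolic surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a finite-area hyperbolic surface of genus $g$ with $n$ boundary components and $p$ cusps, Bell counted the arcs of a given type which end on the boundary or at cusps. We extend this theorem to geodesic arcs which may also end at interior points, provided that these avoid a closed set of Hausdorff dimension one, and we find the limiting distribution of the ends. In particular, the number of simple geodesic segments of length at most $L$ between two such points is asymptotic to a positive multiple of $L^{6g-6+2(n+p)}$. Some restriction on the points is necessary: two Weierstrass points in genus two are joined by at least a constant times $L^6\log L$ such segments.
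\end{abstract}

\section{Introduction}

Throughout, $X$ is a finite-area hyperbolic metric with geodesic boundary on a connected oriented surface $S$ with interior $S^o$. We write $g$ for the genus, $n$ for the number of boundary components and $p$ for the number of punctures, and we assume that
\[h=6g-6+2(n+p)\]
is positive. Mirzakhani (\cite{Mirz08}, \cite{Mirz16}, see also \cite{ESbook}) counted the closed geodesics of a given \emph{type}, meaning those in one orbit of the pure mapping class group, and found that
\begin{equation}\label{eq:mirz}
\lim_{L\to\infty}\frac{|\{\gamma\text{ of type }\gamma_0\mid\ell_X(\gamma)\le L\}|}{L^h}=\mathfrak c(\gamma_0)\,\mthu(\{\ell_X\le1\}).
\end{equation}
Here $\mathfrak c(\gamma_0)>0$, and $\mthu$ is the Thurston measure on the space $\ML$ of compactly supported measured laminations in $S^o$. Bell \cite{Bell} proved that \eqref{eq:mirz} remains true for weighted multi-arcs which end on $\partial S$ or at punctures. Trin \cite{Trin} extended this to other length functions, to finite-index subgroups and to orbifolds. For simple or filling curves on closed surfaces, \eqref{eq:mirz} is known with a power-saving error term (\cite{EMM}, \cite{AH}).

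When no type is prescribed the growth is exponential, and there is much more freedom in the choice of endpoints. The theorem of Parkkonen and Paulin \cite{PP} on common perpendiculars covers boundary components and cusps, and also the classical case of two points, which goes back to Huber \cite{Huber} and Margulis \cite{Margulis}. Our purpose is to allow interior points in Bell's theorem as well.

Fix a finite set $\PP\subset S^o$ of \emph{marked points}. A \emph{site} is a boundary component, a puncture or a marked point. An \emph{arc} is an essential proper homotopy class of paths in $S^o\setminus\PP$ running from a site to a site, and a \emph{multi-arc} is a finite sum of distinct arcs with positive weights. Self-intersections are counted without the weights. A \emph{type} is an orbit of the pure mapping class group of $S^o\setminus\PP$.

We call a multi-arc \emph{straight} if each component is represented by an $X$-geodesic, which is required to be orthogonal to $\partial S$ if it ends there. The \emph{length} $\ell_X$ of a straight multi-arc is the weighted length of these geodesics outside the cuspidal regions of some fixed area $t\le1$. If $\PP=\emptyset$ then every multi-arc is straight, and we are in the setting of \cite{Bell}.

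Let $\BB_k$ be the union of all geodesic lines $\mathbb R\to X$ with at most $k$ transverse self-intersections. This set is closed, and by Birman and Series \cite{BS} it is nowhere dense and has Hausdorff dimension one. Our main result is as follows.

\begin{theorem}\label{th:main}
Let $\alpha_0$ be a multi-arc with $k$ self-intersections, and suppose that no marked point lies in $\BB_k$. Then
\[\lim_{L\to\infty}\frac{|\{\alpha\textup{ straight, of type }\alpha_0\mid\ell_X(\alpha)\le L\}|}{L^h}=\int_{\{\ell_X\le1\}}\Phi\,d\mthu,\]
where $\Phi\ge0$ is a scale-invariant function on $\ML$ which is locally constant on an open set of full measure. If $\PP=\emptyset$, then $\Phi$ is a positive constant. For any $\PP$, the limit is positive if $\alpha_0$ is a simple arc between two different sites.
\end{theorem}

The case $\PP=\emptyset$ consists of the two main theorems of \cite{Bell}. In general $\Phi(\lambda)$ records how the marked points sit in the complement of $\lambda$; see \eqref{eq:Phi}. The limit can vanish, since some types contain no straight arcs. Summing over types gives the analogue of Mirzakhani's theorem for the lattice point problem.

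\begin{corollary}\label{cor:points}
Let $k\ge0$ and $x,y\in X\setminus\BB_k$, possibly with $x=y$. The number of geodesic segments from $x$ to $y$ with length at most $L$ and at most $k$ self-intersections is asymptotic to $c\,L^h$, for some $c=c(X,x,y,k)>0$.
\end{corollary}

The proof also locates the ends of the arcs, which refines Bell's theorem in its original setting. The geodesic rays leaving a given site (orthogonally, for a boundary component) form a circle. So once the components of a straight multi-arc $\alpha$ are ordered and oriented, its ends define a point $e(\alpha)$ in a product of circles.

\begin{theorem}\label{th:ends}
Under the hypotheses of Theorem \ref{th:main}, the measures $L^{-h}\sum_\alpha\delta_{e(\alpha)}$ converge weakly as $L\to\infty$, where the sum is over the multi-arcs counted there.

If $\PP=\emptyset$ and $(g,n+p)\ne(1,1)$, then for almost every $\lambda\in\ML$ exactly one ray from each site is disjoint from $\lambda$. The limit is then a positive multiple of the push-forward of $\mthu|_{\{\ell_X\le1\}}$ under the map sending $\lambda$ to these rays.
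\end{theorem}

One would like Corollary \ref{cor:points} to hold for every pair of points. This is false, and even the order of growth can change.

\begin{theorem}\label{th:weier}
Let $X$ be any closed hyperbolic surface of genus $2$, and let $x\ne y$ be Weierstrass points. There is $c>0$ such that, for all large $L$, at least $c\,L^6\log L$ simple geodesic segments of length at most $L$ join $x$ to $y$.
\end{theorem}

\begin{remark}
We do not determine the asymptotics for points of $\BB_k$. In particular, we do not know whether Corollary \ref{cor:points} holds for all pairs of points on closed surfaces of genus at least $3$. We also obtain no error term.
\end{remark}

Theorem \ref{th:main} does not follow by puncturing $S$ along $\PP$. That would give the exponent $h+2|\PP|$, so the straight arcs have density zero in their orbit. Moreover, mapping classes do not preserve straightness, so Bell's equivariant association of curves to arcs does not help to count them. Instead we describe a typical straight arc by paths in a train track, and we do not use \eqref{eq:mirz} in the proof. Splitting the track shows that the normalised number of such paths is a supermartingale for the Teichm\"uller flow, and mixing then forces it to converge.

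Several ideas are taken from Erlandsson and Souto \cite{ES16}. Lemmas \ref{lem:mult} and \ref{lem:dom} are versions for arcs of their results on curves carried by radallas. They also exploited monotonicity under carrying, and used it to prove convergence on the punctured torus. Counting by mixing is due to Margulis, and was applied to train track charts in \cite{EMM}.

Section \ref{sec:background} fixes notation and proves two lemmas on train tracks. We count paths in a track in Section \ref{sec:itin}. In Section \ref{sec:straight} we relate them to straight arcs and deduce the first three results above. Theorem \ref{th:weier} is proved in Section \ref{sec:weier}.

\section{Background}\label{sec:background}

Until Section \ref{sec:weier} we fix $\PP$, $k$ and $\alpha_0=\sum_{i=1}^da^i\alpha_0^i$ as in Theorem \ref{th:main}. We order and orient the components of all multi-arcs. Forgetting this information is a constant-to-one map from one orbit onto another, so it only changes $\Phi$ by a constant factor.

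We identify a straight arc with its geodesic representative, which is unique. Two lifts of such geodesics to the universal cover of $X$ cross at most once, and they do not cross if they end at the same lift of a site. Hence no crossing can be removed by a homotopy in $S^o\setminus\PP$, and a straight multi-arc of type $\alpha_0$ has exactly $k$ crossings.

A geodesic which goes far into a cusp, or very near to $\partial S$, and then returns must cross itself many times (see Section 2 of \cite{Bell}). Removing small cuspidal regions and boundary collars therefore leaves a compact subsurface $K$ which contains $\PP$ and all measured laminations, and which straight multi-arcs of type $\alpha_0$ leave only along their terminal segments.

Let $PK$ be the projective tangent bundle of $K$, and let $\MM$ be the locally compact space of finite measures on $PK$. We regard a straight multi-arc $\alpha$ of type $\alpha_0$ as an element of $\MM$, using weighted arc length. Its mass is $\ell_X(\alpha)+O(1)$. In the same way $\ML$ is a closed subset of $\MM$, on which mass equals length. The Thurston measure is the limit of $L^{-h}\sum_\gamma\delta_{\gamma/L}$, where $\gamma$ runs over the integral simple multicurves.

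Let $\Delta$ be the disjoint union of $4g-4+n+p$ discs with three corners each and, for each end of $S^o$, a once-punctured disc with one corner. In the \emph{torus case} $(g,n+p)=(1,1)$, let $\Delta$ instead be a once-punctured disc with two corners. Almost every measured lamination is minimal and has complement of shape $\Delta$, with a spike at each corner. Such a lamination is orientable only in the torus case.

We refer to \cite{PH} for the following facts on train tracks. A \emph{neighbourhood} $N$ of a track $\tau$ is a union of rectangles, one for each branch, foliated by \emph{ties}. Its boundary consists of \emph{sides}, which are transverse to the ties, and \emph{mouths}, which are segments of ties lying at the corners of the complementary regions. A train path in the universal cover is determined by its endpoints.

The cone $V(\tau)$ of non-negative solutions of the switch conditions injects continuously into $\ML$ by a map $w\mapsto\lambda_w$, and integer points give integral simple multicurves. Suppose that $\tau$ has complement $\Delta$ and that $V(\tau)$ contains a positive vector. Then $\dim V(\tau)=h$, the positive vectors map onto an open subset of $\ML$, and $\mthu$ is the Lebesgue measure $dw$ giving the integer lattice covolume one.

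A \emph{drawing} in $N$ is a finite family of paths in general position which are transverse to the ties and end on $\partial N$. Its \emph{weights} count its intersections with a chosen tie in each branch. We cut $\partial N$ into finitely many segments, each mouth being one of them, and require homotopies of drawings to keep each end in its segment.

\begin{lemma}\label{lem:mult}
For each $N$ and $j$ there is $C$ such that, for any $w$, the drawings with weights $w$, at most $j$ paths and at most $k$ crossings fall into at most $C$ homotopy classes.
\end{lemma}

\begin{proof}
Smooth each crossing so that the strands stay transverse to the ties. This gives a family $Z$ of disjoint paths and loops with weights $w$ and at most $j+k$ components. Up to an isotopy preserving the foliation by ties, $Z$ is determined by $w$ and by the arrangement of its ends on $\partial N$. There are boundedly many such arrangements.

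Each crossing leaves behind a \emph{chord}, meaning a piece of a tie between two neighbouring strands of $Z$. The set of all possible chords is a union of boundedly many intervals and circles, because an interval can only stop at a mouth or at the end of a path, and a circle lies between two loops. Choose a base point on each loop, and cut these families at the chords which end at base points. Now record which of the resulting intervals contains each of our at most $k$ chords, and the order in which their ends occur along each component of $Z$. There are boundedly many records, and each determines the drawing up to homotopy.
\end{proof}

We call a neighbourhood $N\subset S^o$ \emph{thin} if it is disjoint from $\PP$ and every geodesic segment of length $1$ contained in $N$ is transverse to the ties. The leaves of a geodesic lamination lie in $\BB_0$ and so avoid $\PP$. Hence every geodesic lamination in $K$ lies in the interior of a thin neighbourhood.

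\begin{lemma}\label{lem:limit}
Let $N$ be thin. Let $\alpha_j$ be straight multi-arcs of type $\alpha_0$ such that $\alpha_j\cap K$ consists of a drawing in $N$ and boundedly many pieces of bounded length. Let $w_j$ be the weights of the drawing, with the $i$-th component counted $a^i$ times. If $L_j\to\infty$ and $w_j/L_j\to w$, then $\alpha_j/L_j\to\lambda_w$ in $\MM$.
\end{lemma}

\begin{proof}
A geodesic in $N$ crosses a branch in bounded time, so the masses of $\alpha_j/L_j$ are bounded. Any limit is invariant under the geodesic flow, since $\alpha_j$ has only $2d$ ends. Its support lies in $N$. The support has no transverse crossing, as this would force the number of crossings of $\alpha_j$ to tend to infinity. So the limit is a measured lamination carried by $N$, and its weights are $w$.
\end{proof}

\section{Itineraries}\label{sec:itin}

\subsection{Relating train tracks and flat surfaces}

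Consider half-translation surfaces of genus $g$ and arbitrary area, with a simple pole for each end of $S^o$ and $4g-4+n+p$ simple zeros. In the torus case, consider flat tori with one distinguished point instead. Let $\QQ$ be the moduli space of such surfaces together with a bijection between their horizontal prongs and the corners of $\Delta$ which respects regions, cyclic orders and ends.

The space $\QQ$ is a finite cover of a stratum, and the connected triple cover $G$ of $\mathrm{SL}_2(\mathbb R)$ acts on it. Let $dq$ be Lebesgue measure in period coordinates. By the theorem of Masur and Veech (\cite{Masur}, \cite{Veech}, \cite{MS}), the $G$-invariant measure $\ee^{-\mathrm{area}(q)}dq$ is finite. Let $\Prob$ be its normalisation to a probability measure on a connected component $\QQ_0$. Let $\phi_s$ be the flow which scales horizontal lengths by $\ee^{-s}$ and vertical lengths by $\ee^s$.

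Slit $q$ along the first unit of length of each horizontal prong. Let $O\subset\QQ$ be the open set on which the slits are disjoint, they cut every vertical leaf into compact segments, and no such segment passes through two tips of slits. If no non-zero period of $q$ has imaginary part $0$ or real part in $\{0,\pm2\}$, then $q\in O$. In particular $O$ has full measure.

For $q\in O$, the slit surface is a neighbourhood of a trivalent track $\tau$, with the vertical segments as ties and the mouths collapsed to the tips. The complement of $\tau$ is identified with $\Delta$. We call the labelled tracks arising in this way \emph{admissible}. There are finitely many up to homeomorphism.

Each branch $b$ is a rectangle of length $m_b$ and height $w_b$. Here $w$ is a positive vector in $V(\tau)$, and $m$ lies in the set $M(\tau)$ of positive vectors for which every side has length $2$. Conversely, any such pair $(m,w)$ gives a point of $O$ by gluing the rectangles and zipping up the sides. The real periods are affine functions of $m$ and the imaginary periods are linear functions of $w$. So, up to a null set,
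\[\QQ=\bigsqcup_\tau M(\tau)\times V(\tau),\qquad dq=dm\,dw,\qquad\mathrm{area}(q)=\langle m,w\rangle,\]
where $dm$ is a suitable Lebesgue measure. The area is a non-degenerate pairing between real and imaginary periods. Hence the linear forms $\langle m,\cdot\rangle$ with $m\in M(\tau)$ fill an open subset of the dual of the span of $V(\tau)$.

Let $\FF$ be the $\sigma$-algebra generated by $(\tau,m)$. Conditionally on $\FF$, the vector $w$ has density
\[\frac{\ee^{-\langle m,w\rangle}}{I(\tau,m)},\qquad\text{where}\quad I(\tau,m)=\int_{V(\tau)}\ee^{-\langle m,w\rangle}dw.\]

Up to rescaling, applying $\phi_s$ amounts to giving all slits length $\ee^s$. As the slits grow at a common speed, small branches lengthen, mixed branches keep their length and large branches shrink. When a large branch reaches length zero it is split, to the left or right according to the sign of a linear form in $w$. Thus for $s\ge0$ and almost every $(\tau,m)$, the cone $V(\tau)$ is partitioned up to a null set into the cones $V(\sigma)$, where $\sigma$ runs over the terminal vertices of a tree of splits. On $V(\sigma)$, the surface $\phi_sq$ has data $(\sigma,m_\sigma)$ with $m_\sigma$ independent of $w$. Since these charts preserve $dw$,
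\begin{equation}\label{eq:prob}
\Prob\big(w\in V(\sigma)\mid\FF\big)=\frac{I(\sigma,\ee^sm_\sigma)}{I(\tau,m)}=\ee^{-hs}\,\frac{I(\sigma,m_\sigma)}{I(\tau,m)}.
\end{equation}
Shortening the slits only involves zipping, which does not depend on $w$. So for $s\ge0$, the track and lengths of $\phi_{-s}q$ are functions of those of $q$.

We need the following form of mixing on the cover $\QQ_0$.

\begin{lemma}\label{lem:mix}
If $f\in L^2(\Prob)$ is $\FF$-measurable, then $f\circ\phi_s\to\int f\,d\Prob$ weakly as $s\to\infty$.
\end{lemma}

\begin{proof}
By the Howe--Moore theorem \cite{HM}, as $s\to\pm\infty$ the function $f\circ\phi_s$ converges weakly to the projection $F$ of $f$ onto the $G$-invariant functions. Letting $s\to-\infty$ shows that $F$ is $\FF$-measurable. So on $O$, locally, $F$ depends only on the real periods.

Let $R\in G$ be a quarter turn. On $RO$, locally, $F$ depends only on the imaginary periods, so $F$ is locally constant on $O\cap RO$. Every $G$-orbit meets this set. Indeed, we can rotate so that no non-zero period is real or imaginary, and then apply $\phi_s$ for any $s$ outside a countable set. Hence $F$ is locally constant on $\QQ_0$, and therefore constant.
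\end{proof}

\subsection{Counting itineraries}

A \emph{decoration} $D$ consists of an embedding of $\PP$ in $\Delta$ and, for each $i\le d$, a finite sequence of paths in $\Delta\setminus\PP$. In each sequence the first path starts at a site, the last path ends at a site, and all other ends are at corners.

Let $\tau$ be admissible. An \emph{itinerary} $\omega$ on $(\tau,D)$ is a choice of train paths joining the mouth at which each path of $D$ ends to the mouth at which the next one starts. Concatenation gives $d$ paths between sites, to which we assign the weights $a^i$. Let $w(\omega)$ count the traversals of each branch, with those of the $i$-th path counted $a^i$ times. Let $\Omega(\tau,D)$ be the set of itineraries which
\begin{enumerate}
\item traverse every branch,
\item can be realised by a drawing with at most $k$ crossings, and
\item represent a multi-arc of type $\alpha_0$.
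\end{enumerate}

\begin{prop}\label{prop:count}
There is $\kappa(\tau,D)\ge0$ such that, as $L\to\infty$,
\[\frac1{L^h}\sum_{\omega\in\Omega(\tau,D)}\delta_{w(\omega)/L}\longrightarrow\kappa(\tau,D)\,dw|_{V(\tau)}\]
against compactly supported continuous functions. The constant depends on $\tau$ only through the component of $\QQ$ in which $\tau$ occurs. It is positive if $\Omega(\tau,D)\ne\emptyset$.
\end{prop}

\begin{proof}
Fix $D$ and a component $\QQ_0$. Let $A$ be the number of ends of paths of $D$ at corners, where those in the $i$-th sequence are counted $a^i$ times. Put $|\omega|_m=\langle m,w(\omega)\rangle+A$. This is the weighted horizontal length of $\omega$, once its train paths are prolonged along the slits to the singular points. Define $\FF$-measurable functions on $\QQ_0$ by
\[\rho_L(\tau,m)=\frac1{L^h\,I(\tau,m)}\sum_{\omega\in\Omega(\tau,D)}\ee^{-|\omega|_m/L}.\]

We first bound $\rho_L$. The unweighted traversal numbers $\bar w(\omega)$ solve the switch conditions with a fixed inhomogeneous term. So they are non-negative vectors in a translate of the integer lattice in the span of $V(\tau)$. By Lemma \ref{lem:mult}, each such vector comes from boundedly many $\omega$. As $|\omega|_m\ge(\min a^i)\langle m,\bar w(\omega)\rangle$, comparison with a Riemann sum gives a constant $C$ such that
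\begin{equation}\label{eq:bound}
\rho_L\le C\quad\text{on any given compact subset of $M(\tau)$, for all large $L$.}
\end{equation}

Next, suppose that $\tau'$ and $\tau''$ are the two splits of $\tau$ along a large branch. Closing up the new parts of the slits, and prolonging paths along them, maps itineraries on $\tau'$ to itineraries on $\tau$. This preserves conditions 1--3. It is injective, because a passage through the split region is determined by how it enters and leaves. An element of $\Omega(\tau',D)$ traverses the diagonal branch of $\tau'$. It therefore enters and leaves the large branch of $\tau$ in a way which is impossible for a path in $\tau''$. So the images of $\Omega(\tau',D)$ and $\Omega(\tau'',D)$ in $\Omega(\tau,D)$ are disjoint.

Applying this along the tree of splits, the sets $\Omega(\sigma,D)$ for the tracks $\sigma$ in \eqref{eq:prob} embed disjointly in $\Omega(\tau,D)$. If $\omega'\in\Omega(\sigma,D)$ has image $\omega$, then $|\omega|_m=\ee^s|\omega'|_{m_\sigma}$. Hence
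\[\mathbb E(\rho_L\circ\phi_s\mid\FF)=\sum_\sigma\frac{\ee^{-hs}}{L^h\,I(\tau,m)}\sum_{\omega'\in\Omega(\sigma,D)}\ee^{-|\omega'|_{m_\sigma}/L}\le\rho_{\ee^sL}\qquad(s\ge0).\]
The truncations $\bar\rho_L=\min(\rho_L,C)$ satisfy the same inequality:
\begin{equation}\label{eq:super}
\mathbb E(\bar\rho_L\circ\phi_s\mid\FF)\le\bar\rho_{\ee^sL}.
\end{equation}

Since $\phi_s$ preserves $\Prob$, the integral $c_L=\int\bar\rho_L\,d\Prob$ is non-decreasing in $L$. Let $\kappa\le C$ be its limit. It is positive if some $\Omega(\tau,D)$ in this component is non-empty. For $E\in\FF$ and fixed $L$, \eqref{eq:super} and Lemma \ref{lem:mix} give
\[\liminf_{s\to\infty}\int_E\bar\rho_{\ee^sL}\,d\Prob\ge c_L\,\Prob(E).\]
So $\liminf_{L\to\infty}\int_E\bar\rho_L\,d\Prob\ge\kappa\,\Prob(E)$. The same holds for the complement of $E$, and the sum of the two integrals tends to $\kappa$. Therefore
\begin{equation}\label{eq:weak}
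\int_E\bar\rho_L\,d\Prob\longrightarrow\kappa\,\Prob(E)\qquad\text{for all }E\in\FF.
\end{equation}

By the lattice bound above, the measures in the statement are locally bounded. Let $\mu$ be a limit along a subsequence. It is supported on $V(\tau)$, as $w(\omega)$ satisfies the switch conditions up to a bounded error. The same lattice bound controls the tails, so along the subsequence
\[I(\tau,m)\,\rho_L(\tau,m)\longrightarrow\int\ee^{-\langle m,w\rangle}d\mu(w)\qquad\text{for all }m\in M(\tau).\]
By \eqref{eq:bound}, \eqref{eq:weak} and dominated convergence, the right-hand side equals $\kappa\,I(\tau,m)$. Thus $\mu$ and $\kappa\,dw$ have the same Laplace transform on an open set, and so they are equal.
\end{proof}

\section{Straight arcs}\label{sec:straight}

\subsection{Relating straight arcs and itineraries}

Call $\lambda\in\ML$ \emph{regular} if it is minimal, its complement has shape $\Delta$, and no ray in $X\setminus\lambda$ which leaves a site and goes out a spike passes through a marked point after its start. This depends only on the support of $\lambda$.

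Almost every $\lambda$ is regular. Indeed, only countably many rays from sites pass through marked points. A ray going out a spike of a minimal lamination determines its support, and the measured laminations with a given support form a null set.

We study the measures on $\MM$ given by
\[\nu_L=\frac1{L^h}\sum_{\alpha\text{ straight, of type }\alpha_0}\delta_{\alpha/L}.\]

\begin{lemma}\label{lem:dom}
As $L\to\infty$, the measures $\nu_L$ are bounded on compact sets, and every subsequential limit gives full measure to the regular laminations.
\end{lemma}

\begin{proof}
For thin $N$, let $U(N)\subset PK$ be the open set of tangent lines at the midpoints of geodesic segments of length $2$ in the interior of $N$. The geodesic laminations in $K$ form a compact set in the Hausdorff topology. So there are thin neighbourhoods $N_1,\dots,N_r$ such that each of these laminations has all its tangent lines in one of the sets $U(N_i)$.

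We claim that there is $T$ such that every straight $\alpha$ of type $\alpha_0$ spends time at most $T$ in $PK\setminus U(N_i)$ for some $i$. Otherwise there is a sequence $\alpha_j$ for which all $r$ of these times tend to infinity. Pass to a subsequence along which, for each $i$, the normalised length measures of $\alpha_j$ on $PK\setminus U(N_i)$ converge. Let $\Lambda$ be the set of $v\in PK$ such that the time spent by $\alpha_j$ in any given neighbourhood of $v$ tends to infinity. This set is closed and invariant under the geodesic flow. It has no transverse crossings, because $\alpha_j$ has only $k$. So it is the set of tangent lines of a geodesic lamination in $K$. But it contains the supports of the $r$ limit measures, so it lies in no $U(N_i)$. This contradiction proves the claim.

Given $\alpha$, choose such an $N=N_i$, with track $\tau$. At most $T$ components of $\alpha\cap N$ have length at least $1$, since each spends its first unit of time outside $U(N)$. The rest of $\alpha\cap K$ has length at most $T$. These components end on $\partial N$, because $N$ contains no site, so after a small perturbation they form a drawing.

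The weights of this drawing satisfy the switch conditions up to a bounded error. For each value of the error, Dickson's lemma shows that the non-negative integer solutions form finitely many translates of the set of integer points of $V(\tau)$. We can therefore choose an integral simple multicurve $\gamma_\alpha$ carried by $\tau$ whose weights are a bounded distance from those of the drawing. There are finitely many homotopy classes for the pieces of $\alpha$ outside the drawing. So by Lemma \ref{lem:mult}, the map $\alpha\mapsto\gamma_\alpha$ is at most $C$-to-one for some $C$.

Let $\bar\alpha$ denote $\alpha$ with all weights replaced by $1$. The lengths of $\bar\alpha$ and $\gamma_\alpha$ are comparable up to a bounded additive error. By Lemma \ref{lem:limit}, applied with unit weights, sequences $\bar\alpha_j/L_j$ and $\gamma_{\alpha_j}/L_j$ have the same limits. Hence the measures $L^{-h}\sum\delta_{\bar\alpha/L}$ are bounded on compact sets, and their limits are at most $C\,\mthu$.

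Finally, $(\min a^i)\bar\alpha\le\alpha\le(\max a^i)\bar\alpha$. This gives the bound on $\nu_L$. Passing to a limit of the joint distribution of $(\alpha/L,\bar\alpha/L)$, we see that any limit of $\nu_L$ is carried by flow-invariant measures which have the same support as a regular lamination. Such measures are regular laminations.
\end{proof}

For the rest of this subsection, fix a regular $\lambda$. A \emph{passage} is an oriented geodesic in $X\setminus\lambda$, with at most $k$ self-crossings and no marked point in its interior, each end of which either goes out a spike or ends at a site. As usual, ends on $\partial S$ must be orthogonal to it. There are finitely many passages. This is because each complementary region has trivial or cyclic fundamental group, and a geodesic winding many times around its core has many crossings.

Identify $X\setminus\lambda$ with $\Delta$. Let $\DD(\lambda)$ be the finite set of decorations which use the given positions of the marked points and consist of at most $2k+3d$ passages. Each $D\in\DD(\lambda)$ has a vector of ends $e(D)$.

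For large $u$, cut off each spike along a horocyclic arc so that every side of the remaining \emph{cores} has length $2u$. Let $N_u$ be the closure of the complement of the cores. The horocyclic arcs in the spikes extend across $\lambda$ to a foliation of $N_u$ by ties orthogonal to $\lambda$, and sliding along ties preserves length along the leaves (see \cite{Thurston} and \cite{Bonahon}). In the torus case the two sides can be given the same length because each runs once along every branch. As $u\to\infty$, the set $N_u$ shrinks to $\lambda$ and the length of its longest tie tends to zero.

The lengths of the branches of $N_u$, divided by $u$, together with the weights of $\lambda$, define a slit flat surface in $\QQ$. If some tie contains two mouths, we perturb the real periods of this surface so that it lies in $O$, and we move the mouths of $N_u$ slightly in the corresponding directions. In this way $N_u$ becomes a neighbourhood of an admissible track $\tau_u$. Before perturbation, the flat surfaces for different $u$ differ only by a horizontal scaling. So
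\[\kappa(\lambda,D):=\kappa(\tau_u,D)\]
does not depend on $u$.

We thicken $N_u$ very slightly along its sides, so that $\lambda$ lies in its interior. For large $u$ it is disjoint from $\PP$. Each passage then meets $N_u$ only in the rays along which it goes out the spikes, and these rays are transverse to the ties.

\begin{lemma}\label{lem:straighten}
If $u$ is large, then every itinerary $\omega$ on $(\tau_u,D)$ with $D\in\DD(\lambda)$ represents a family $\alpha(\omega)$ of straight arcs, and different pairs $(D,\omega)$ give different families. Moreover:
\begin{enumerate}
\item the distance from $e(\alpha(\omega))$ to $e(D)$ tends to zero as $u\to\infty$, uniformly in $\omega$;
\item for fixed $u$, if $\omega_j\in\Omega(\tau_u,D)$, $L_j\to\infty$ and $w(\omega_j)/L_j\to w$, then $\alpha(\omega_j)/L_j\to\lambda_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Realise $\omega$ by following the passages in the cores and leaves of $\lambda$ in $N_u$, jumping along the ties through the mouths when necessary. As $\lambda$ has no closed leaves, for large $u$ a subpath of length $10$ meets each such tie at most once. It therefore has boundedly many jumps, and lies within $o(1)$ of a geodesic segment. Here $o(1)$ refers to $u\to\infty$ and is uniform in $\omega$. By the local-to-global principle in $\mathbb H^2$, each component of $\omega$ stays within $o(1)$ of the geodesic in its homotopy class in $S$. For ends on $\partial S$, we apply this in the double of $X$. This gives the first numbered statement.

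The lamination and the passages keep a definite distance from $\PP$, except near the ends of passages at marked points. Near such an end, the homotopy from $\omega$ to the geodesic rotates a segment about its endpoint. So the homotopy takes place in $S^o\setminus\PP$, and the arcs are straight.

Choose a unit tangent vector on each passage. It has a neighbourhood, independent of $u$, which meets no vector tangent to $\lambda$, to another passage or to another part of the same passage. If two itineraries give the same geodesics, then suitable lifts of them are $o(1)$-close. So they run through the same lifted passages in the same order. The train paths in between are determined by their endpoints, and so the decorations and the itineraries agree.

For the last statement, fix a thin neighbourhood $N$ of $\lambda$ before choosing $u$. If $u$ is large then, apart from boundedly many pieces of bounded length, both $\omega$ and $\alpha(\omega)$ run in $N$ transversely to its ties. Their weights in $N$ differ by a bounded amount. Now apply Lemma \ref{lem:limit} to $N$.
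\end{proof}

\begin{lemma}\label{lem:capture}
Fix a large $u$. Suppose that $\alpha_j$ are straight multi-arcs of type $\alpha_0$, that $L_j\to\infty$ and that $\alpha_j/L_j\to\lambda$. Then for all large $j$ we have $\alpha_j=\alpha(\omega)$ for some $D\in\DD(\lambda)$ and $\omega\in\Omega(\tau_u,D)$.
\end{lemma}

\begin{proof}
Let $\beta$ be a limit of components of $\alpha_j$, taken with base points in $K$. It is a geodesic with at most $k$ self-crossings. It does not cross $\lambda$, because the number of strands of $\alpha_j$ near any leaf segment tends to infinity. So either $\beta$ is a leaf, or it lies in a complementary region.

In the second case, an end of $\beta$ which is not at a site stays in $K$, and so goes out a spike. We check that the interior of $\beta$ avoids $\PP$. If both ends go out spikes, this holds because $\beta\subset\BB_k$. If exactly one does, it holds by regularity. If neither does, then $\beta$ is a component of infinitely many $\alpha_j$. Thus $\beta$ is a passage.

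It follows that for large $j$, near each of its points in $K$, the multi-arc $\alpha_j$ closely follows a leaf or a passage for a long time. So it consists of segments which follow passages through the cores, joined by paths in $N_u$ transverse to the ties. This gives an itinerary representing $\alpha_j$, together with a drawing with at most $k$ crossings. It traverses every branch, since $\lambda$ has positive weights.

It remains to bound the number of passages. At most $2d$ of them have an end at a site. Call the others \emph{intermediate}. Outside the torus case, an intermediate passage returns to the spike of a one-spiked region after winding around it at least twice, and so crosses itself. In the torus case, the only simple intermediate passages are the two which return to the spike they came from, and these cross each other. As train paths follow the orientation of $\lambda$ or its reverse, two consecutive simple intermediate passages use different spikes. In all cases, then, two consecutive intermediate passages on a component produce a crossing of $\alpha_j$. So there are at most $2k+d$ intermediate passages.
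\end{proof}

\subsection{Counting straight arcs}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\lambda$ be regular and let $u$ be large. By Lemma \ref{lem:capture}, $\lambda$ has a neighbourhood $W$ in $\MM$ such that, for large $L$, every straight $\alpha$ of type $\alpha_0$ with $\alpha/L\in W$ has the form $\alpha(\omega)$. We may assume that $W\cap\ML$ lies in the image of $V(\tau_u)$. By Lemma \ref{lem:straighten}, for continuous $f$ with compact support in $W$ and large $L$,
\[\int f\,d\nu_L=\frac1{L^h}\sum_{D\in\DD(\lambda)}\ \sum_{\omega\in\Omega(\tau_u,D)}f\big(\alpha(\omega)/L\big).\]
Only itineraries with $w(\omega)=O(L)$ contribute. By Lemma \ref{lem:straighten}(2) and Proposition \ref{prop:count}, the right-hand side tends to $\Phi(\lambda)\int f\,d\mthu$, where
\begin{equation}\label{eq:Phi}
\Phi(\lambda)=\sum_{D\in\DD(\lambda)}\kappa(\lambda,D).
\end{equation}

So all subsequential limits of $\nu_L$ agree on an open set containing the regular laminations, where they have a locally constant density $\Phi$ with respect to $\mthu$. By Lemma \ref{lem:dom}, they give no mass to the complement of this set. Hence $\nu_L\to\Phi\,\mthu$, and $\Phi$ is scale-invariant by \eqref{eq:Phi}. The measures of mass at most $1$ form a compact subset of $\MM$ whose boundary is $\mthu$-null. As $\alpha$ has mass $\ell_X(\alpha)+O(1)$, the asymptotic formula follows.

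Suppose now that $\PP=\emptyset$. Then $\DD(\lambda)$ is the same for all regular $\lambda$, and is invariant under relabelling $\Delta$. So the sum \eqref{eq:Phi} comes from a locally constant function on the stratum with labelled poles. That stratum is connected, so $\Phi$ is constant.

To see that this constant is positive, fix a simple closed curve $\gamma$. As the pure mapping class group acts minimally on projective laminations, there are pure mapping classes $\varphi_j$ such that $\varphi_j\gamma$ converges projectively to a regular $\lambda$. The intersection number of $\varphi_j\alpha_0$ with $\varphi_j\gamma$ is constant. Every arc crosses $\lambda$, so the length of $\varphi_j\alpha_0$ tends to infinity. Any projective limit of $\varphi_j\alpha_0$ is a measured lamination which does not cross $\lambda$, and is therefore regular. By Lemma \ref{lem:capture} some $\Omega(\tau_u,D)$ is non-empty, so $\Phi>0$ by Proposition \ref{prop:count}.

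Finally, let $\PP$ be any finite set disjoint from $\BB_0$. We show that for any two sites, equal or not, some type of simple arc between them has a positive limit. This completes the proof, since there is only one such type if the sites are different.

Fix a regular $\lambda$. Cut each region containing a puncture or a boundary component along the rays from that site to the spikes. This leaves convex polygons, which contain the marked points. We choose a simple passage from each of our two sites to a spike, using a cutting ray or a ray inside a polygon. We can arrange that the two passages are equal or have disjoint interiors, by aiming at the same vertex if they lie in the same polygon. In the torus case we instead aim at different spikes. This is possible because, for two points in one polygon, at most one of the two ways of matching them with the spikes produces a crossing.

There is a train path in $\tau_u$ from the first of the two mouths to the second. To see this, follow a boundary leaf of $\lambda$ out of each of the two spikes. By minimality, these half-leaves traverse a common branch in opposite directions. Here we use non-orientability or, in the torus case, our choice of spikes.

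Let $v$ be the weights of this train path. Let $w_j$ be integer points of $V(\tau_u)$ such that $w_j/j$ tends to the weights of $\lambda$. There is a family of disjoint strands with weights $v+w_j$, consisting of loops and one path between the two mouths. As $j\to\infty$, this path follows longer and longer initial segments of a boundary half-leaf of $\lambda$, so it eventually traverses every branch. Together with the two passages it represents a simple arc, which is straight by Lemma \ref{lem:straighten}. For the type of this arc, $\Omega(\tau_u,D)$ is non-empty for some $D\in\DD(\lambda)$, and so $\Phi>0$ near $\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:points}]
Take $\PP=\{x,y\}$. There are finitely many types of arcs with at most $k$ self-intersections, and Theorem \ref{th:main} applies to each. The sum of the limits is positive by the last part of its proof.

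It remains to discard the segments which have a marked point in their interior. Since $\PP\cap\BB_k=\emptyset$, compactness gives $T$ such that this point is always within distance $T$ of an end, measured along the segment. So the segment lies on one of finitely many rays from $x$ or $y$. There are $O(L)$ such segments, which is negligible as $h\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ends}]
Let $\psi$ be a continuous function on the space of ends. Any subsequential limit of $L^{-h}\sum\psi(e(\alpha))\delta_{\alpha/L}$ has the form $F\,\mthu$, with $|F|\le\Phi\sup|\psi|$. Let $\lambda$ be regular. The proof of Theorem \ref{th:main}, together with Lemma \ref{lem:straighten}(1), shows that for each $\varepsilon>0$ there is a neighbourhood of $\lambda$ on which $F$ is almost everywhere within $\varepsilon$ of the number
\[\Phi_\psi(\lambda)=\sum_{D\in\DD(\lambda)}\kappa(\lambda,D)\,\psi(e(D)).\]
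So $F=\Phi_\psi$ at every regular Lebesgue point of $F$, whatever the subsequence. Therefore
\[\frac1{L^h}\sum_{\ell_X(\alpha)\le L}\psi(e(\alpha))\longrightarrow\int_{\{\ell_X\le1\}}\Phi_\psi\,d\mthu.\]
If $\PP=\emptyset$ and we are not in the torus case, each site lies in a one-spiked region, and exactly one ray from it avoids $\lambda$. All decorations contributing to $\Phi_\psi(\lambda)$ start and end along these rays, which gives the stated formula.
\end{proof}

\section{Counting arcs between Weierstrass points}\label{sec:weier}

When $x$ and $y$ lie on a common simple closed geodesic, the two ends of a segment can spiral around it independently, one on each side. For Weierstrass points this happens often enough to produce a logarithm.

\begin{proof}[Proof of Theorem \ref{th:weier}]
Implied constants below depend only on $X$. Let $\Gamma$ be the set of non-separating simple closed geodesics through both $x$ and $y$.

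The non-separating simple closed geodesics in genus $2$ are the preimages of the simple geodesic arcs between two distinct branch points of the hyperelliptic quotient \cite{HS}. The mapping class group permutes the six branch points (see \cite{Primer}), so $\Gamma$ contains an orbit of a finite-index subgroup. Formula \eqref{eq:mirz} holds for such subgroups \cite{ESbook}. Hence $\Gamma$ has $\gg T^6$ elements of length at most $T$ when $T$ is large, and partial summation gives
\begin{equation}\label{eq:log}
\sum_{\gamma\in\Gamma,\ \ell_X(\gamma)\le T}\ell_X(\gamma)^{-6}\gg\log T.
\end{equation}

Fix a small $\varepsilon\le1/40$, and let $\gamma\in\Gamma$ have length $\ell\le\varepsilon L$. Cutting along $\gamma$ gives a surface $Y$ of genus $1$ with boundary components $\gamma^+$ and $\gamma^-$. We claim that there are $\gg(L/\ell)^4$ simple orthogeodesics $\beta$ from $\gamma^+$ to $\gamma^-$ of length at most $L/4$.

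Every point of $Y$ is within distance $\operatorname{diam}X$ of $\partial Y$. So the orthogeodesics dual to the edges of the cut locus of $\partial Y$ have bounded length, and they cut $Y$ into discs (see \cite{BE}). Together with $\partial Y$ they form a graph whose edges have length $O(\ell)$. Up to homeomorphism of $Y$, there are finitely many such graphs. For each of them, apply Bell's theorem to one fixed hyperbolic structure on $Y$. For large $j$, it gives $\gg j^4$ simple arcs from $\gamma^+$ to $\gamma^-$ which are homotopic to paths with at most $j$ edges. Taking $j$ to be a suitable constant multiple of $L/\ell$ proves the claim, provided that $\varepsilon$ is small.

View $x$ as a point of $\gamma^+$ and $y$ as a point of $\gamma^-$, and orient both boundary components. Given $\beta$, consider the paths which run from $x$ along $\gamma^+$ for a distance $s_1$ to the foot of $\beta$, then along $\beta$, and then along $\gamma^-$ for a distance $s_2$ to $y$. Each $s_i$ ranges over a coset of $\ell\mathbb Z$, so there are $\gg(L/\ell)^2$ choices with $s_1,s_2\in[L/8,L/4]$.

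Different triples $(\beta,s_1,s_2)$ give different homotopy classes relative to the endpoints. Each class contains an embedded path, which spirals in the two collars. Since $Y$ has geodesic boundary, the geodesic in the class is also embedded, and its interior avoids $\partial Y$. We obtain $\gg(L/\ell)^6$ simple geodesic segments from $x$ to $y$ in $X$, each of length at most $L$.

We now show that different curves $\gamma$ give different segments when $L$ is large. Lift one of the segments to the universal cover of $Y$, so that it runs from $\tilde x\in\tilde\gamma^+$ to $\tilde y\in\tilde\gamma^-$. The orthogonal projection of $\tilde\gamma^-$ to $\tilde\gamma^+$ is an interval containing the foot of the lift of $\beta$. As in \cite{Bas93}, distinct boundary lines have disjoint projections, so this interval has length at most $\ell$. Thus the projection of $\tilde y$ is at distance at least $s_1-\ell\ge L/10$ from $\tilde x$. By the trigonometry of right triangles, the angle $\theta$ between the segment and $\gamma$ at $x$ satisfies
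\[\tan\theta\le\frac1{\sinh(L/10)}.\]

If the same segment arises from $\gamma$ and $\gamma'$, then these curves meet at $x$ at an angle $O(\ee^{-L/10})$. Place $\tilde x$ at $i\in\mathbb H^2$, and let $A,B\in\mathrm{SL}_2(\mathbb R)$ represent the corresponding deck transformations with axes through $\tilde x$. Both have norm at most $\ee^{L/80}$. Moreover, $B$ is conjugate, by a rotation of angle $O(\ee^{-L/10})$ about $i$, to a matrix which commutes with $A$. So the commutator of $A$ and $B$ is within $O(\ee^{-L/20})$ of the identity. By discreteness it is trivial for large $L$, and hence $\gamma=\gamma'$.

Summing over $\gamma$ and using \eqref{eq:log} with $T=\varepsilon L$, we find $\gg L^6\log L$ segments.
\end{proof}

\begin{remark}
The construction for a single $\gamma$ works on any surface of positive genus. If $x\ne y$ lie on a non-separating simple closed geodesic $\gamma$, it gives $\gg L^h$ simple segments from $x$ to $y$ which do not cross $\gamma$. They accumulate on a $\mthu$-null set of laminations. So on every such surface, Lemma \ref{lem:dom} fails if the hypothesis on the marked points is dropped.
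\end{remark}

\end{document}
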